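# The Optimal Smoothness of Strongly Competitive Paging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Changing one request can raise the expected number of page faults of a paging algorithm. How small can this increase be for an algorithm with the optimal randomized competitive ratio $H_k$? Reineke and Salinger proved a lower bound of $H_k$ and asked whether it can be attained. We show that the optimal value is exactly $2H_k$, for every cache size $k$. The upper bound comes from a new algorithm, Smooth-Min, which to our knowledge is the first $H_k$-competitive algorithm with a bounded increase for general $k$. For a variant of it, both the competitive ratio and the increase are at most $H_k+1$.

## 1 Introduction

The best competitive ratio for paging with a cache of size $k$ is $k$ for deterministic algorithms [10] and $H_k=\sum_{j=1}^k 1/j$ for randomized ones [5,6]. This ratio compares two algorithms on one input. It says little about one algorithm on two similar inputs, which is what matters when a bound on the number of faults has to survive a few unforeseen requests.

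Reineke and Salinger [8] introduced *smoothness* to measure this. An algorithm is $(1,\delta L)$-smooth if $\delta$ insertions, deletions, or substitutions of requests add at most $\delta L$ faults in expectation. They showed that, among deterministic competitive algorithms, LRU has both the best ratio and the best constant, $L=k+1$. For strongly competitive randomized algorithms they proved $L\ge H_k$. They also found that the standard examples, Partition and Equitable, admit no finite $L$.

This led them to ask for a randomized "LRU sibling": is some strongly competitive algorithm $(1,\delta H_k)$-smooth?

We show that the answer is no, and we determine the correct constant. Every strongly competitive algorithm has $L\ge 2H_k$. Our algorithm Smooth-Min is $H_k$-competitive, without an additive constant, and has $L=2H_k$.

For every $k\ge3$, Smooth-Min thus beats all deterministic competitive algorithms in both measures. In [8], a $k$-competitive algorithm with $L<k+1$ was obtained only for $k=2$. For general $k$ that algorithm, LRU-Random, was conjectured to have $L=\Theta(H_k^2)$.

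The factor two is the price of having ratio exactly $H_k$. A variant, Smoother-Min, is $(H_k+1)$-competitive and has $L\le H_k+1$. So the sibling does exist if both requirements are relaxed by one.

Our algorithms load a page only when it is requested. Like Flush-when-full and LRU-Random in [8], they may evict pages before space is needed. The lower bound applies to all online algorithms. Table 1 compares the old and new bounds.

**Table 1.** Competitiveness and smoothness for cache size $k\ge2$ and edit distance $\delta$.

| Algorithm | Ratio | Lower bound | Upper bound | Reference |
|---|---|---|---|---|
| LRU | $k$ | $(1,\delta(k+1))$ | $(1,\delta(k+1))$ | [8] |
| LRU-Random, $k=2$ | $\le2$ | | $(1,\frac{17}{6}\delta)$ | [8] |
| Partition, Equitable | $H_k$ | not smooth | $(H_k,2\delta H_k)$ | [8] |
| Any strongly competitive | $H_k$ | $(1,\delta H_k)$ | | [8] |
| Any strongly competitive | $H_k$ | $(1,2\delta H_k)$ | | Theorem 1 |
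| Smooth-Min | $H_k$ | $(1,2\delta H_k)$ | $(1,2\delta H_k)$ | Theorem 2 |
| Smoother-Min | $\le H_k+1$ | | $(1,\delta(H_k+1))$ | Theorem 3 |

## 2 Related Work

### 2.1 Notions of Smoothness

The closest work is that of Reineke and Salinger [8], whose definitions we use. Our lower bound follows their strategy of deleting requests from a hard sequence and applying strong competitiveness to what remains. We combine it with the pattern from their tight examples for OPT and Flush-when-full. We also follow their treatment of Smoothed-LRU in first prescribing hit probabilities and then constructing an algorithm that has them.

In learning-augmented paging, "smoothness" means the dependence of the competitive ratio on the prediction error [4,9]. That notion concerns errors in the advice rather than changes to the requests.

### 2.2 The Paging Problem

A cache holds at most $k$ pages and is initially empty. A request to a cached page is a *hit*. Any other request is a *fault*, and its page must be loaded. Pages may be evicted at any time. An algorithm that evicts only to make room on a fault is *demand paging*.

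We write $A(\sigma)$ for the expected number of faults of $A$ on a fixed sequence $\sigma$. The offline minimum $\mathrm{OPT}(\sigma)$ is attained by a demand-paging algorithm [2]. An algorithm $A$ is *$c$-competitive* if $A(\sigma)-c\cdot\mathrm{OPT}(\sigma)$ is bounded above. It is *strongly competitive* if the infimum of such $c$ is $H_k$.

Partition [6], Equitable [1], and OnlineMin [3] are strongly competitive. From OnlineMin we take the idea of choosing the cache by random priorities, and the selection process in the proof of Lemma 6 is essentially theirs. Yan and Gan [11] study another cost of attaining exactly $H_k$, namely the number of deterministic policies that must be mixed.

## 3 Smoothness of Paging Algorithms

Let $\Delta(\sigma,\sigma')$ be the least number of insertions, deletions, and substitutions that turn $\sigma$ into $\sigma'$.

**Definition 1 (Smoothness [8]).** An algorithm $A$ is *$(\alpha,\beta,\delta)$-smooth* if $\Delta(\sigma,\sigma')\le\delta$ implies $A(\sigma')\le\alpha A(\sigma)+\beta$. For functions $\alpha,\beta$ of $\delta$, it is *$(\alpha,\beta)$-smooth* if this holds for every $\delta$. It is *smooth* if it is $(1,\beta,1)$-smooth for some $\beta$.

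As in [8], a bound for one distance extends to all distances.

**Lemma 1.** *If $A$ is $(1,\beta,\delta)$-smooth with $\delta\ge1$, then $A(\sigma')\le A(\sigma)+\beta\lceil\Delta(\sigma,\sigma')/\delta\rceil$ for all $\sigma,\sigma'$.*

*Proof.* Apply the edits in groups of at most $\delta$. ∎

## 4 Smoothness of Strongly Competitive Algorithms

### 4.1 A Lower Bound

**Theorem 1 (Lower bound for strongly competitive algorithms).** *Let $\delta\ge1$. If a strongly competitive randomized algorithm is $(1,\beta,\delta)$-smooth, then $\beta\ge2\delta H_k$.*

*Proof.* We use the pages $1,\dots,k,x$. Split a sequence greedily into maximal *phases* with at most $k$ distinct pages, and let $\Phi(\sigma)$ be the number of phases. An offline algorithm can evict a page that the current phase does not request. Hence $\mathrm{OPT}(\sigma)\le k+\Phi(\sigma)$.

Let $\sigma$ consist of $n$ independent uniform requests, as in the standard lower bound for randomized paging [7]. Every online algorithm $A$ has $\mathbb E A(\sigma)\ge n/(k+1)$. Phase lengths are independent and identically distributed, with mean $\sum_{j=1}^k(k+1)/j$. By the renewal theorem,
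$$\frac{\mathbb E\Phi(\sigma)}{n}\longrightarrow\frac1{(k+1)H_k}.$$

Let $C=1,\dots,k$ and consider an occurrence of $CCxCC$. Whatever precedes it, the current phase after the first $CC$ contains exactly the pages $1,\dots,k$. The request to $x$ starts a phase, and the next request to $k$ starts another. At the end of the pattern, the current phase again contains exactly $1,\dots,k$. Deleting $x$ therefore removes exactly two phases and leaves all later phase boundaries in place.

Let $4k+1$ divide $n$, and split $\sigma$ into blocks of that length. Let $N$ be the number of blocks equal to $CCxCC$. Then $\mathbb EN=\nu n$ for some $\nu>0$ that depends only on $k$. Deleting $x$ from these blocks gives a sequence with $\Phi(\sigma)-2N$ phases. By Lemma 1 and strong competitiveness, for every $\epsilon>0$,
$$A(\sigma)\le(H_k+\epsilon)\bigl(\Phi(\sigma)-2N\bigr)+\frac{\beta}{\delta}N+O(1),$$
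where the constant does not depend on $\sigma$. Taking expectations, dividing by $n$, and letting $n\to\infty$ gives
$$\frac1{k+1}\le\frac{H_k+\epsilon}{(k+1)H_k}+\nu\Bigl(\frac\beta\delta-2H_k-2\epsilon\Bigr).$$
The theorem follows as $\epsilon\to0$. ∎

### 4.2 A Smooth Cost Function: Elastic-LRU

We first construct a process, Elastic-LRU, with the desired expected number of faults. It is not a paging algorithm, because it may hold more than $k$ pages. Section 4.3 obtains the same hit probabilities with a cache of size $k$.

Fix $\sigma=p_1,\dots,p_n$. Let $d(r,t)$ be the number of distinct pages among $p_r,\dots,p_t$, with $d(r,t)=0$ if $r>t$. Define
$$y(t)=\max\sum_j\bigl(d(r_j,t_j)-k\bigr),$$
where the maximum is over all families of intervals with $1\le r_1<t_1\le r_2<t_2\le\dots\le t$, including the empty family. This is a dual lower bound on OPT of a familiar kind (cf. [12]). It depends only on $p_1,\dots,p_t$.

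**Lemma 2.**

1. *For $t\ge1$, $y(t)-y(t-1)\in\{0,1\}$. For $1\le r\le t$, $y(t)-y(r)\ge d(r,t)-k$.*
2. *$y(n)+\min\{k,d(1,n)\}\le\mathrm{OPT}(\sigma)$.*
3. *One edit of a sequence changes the final value of $y$ by at most $2$.*

*Proof.* An interval that shrinks to one request has value $1-k\le0$, so it can always be dropped.

(1) The function $y$ is nondecreasing, and removing request $t$ from a family loses at most one. For $r<t$, the interval $[r,t]$ can be added to an optimal family for $y(r)$. The case $r=t$ is trivial.

(2) This is clear if $y(n)=0$. Otherwise take an optimal family. OPT faults at least $d(r_1,t_1)$ times up to request $t_1$. For $j\ge2$, it holds $p_{r_j}$ after request $r_j$, so it faults at least $d(r_j,t_j)-k$ times on requests $r_j+1,\dots,t_j$. These bounds sum to $y(n)+k$.

(3) Inserting a request does not lower the value of any interval. A deleted request lies in at most two intervals, and each loses at most one. A substitution is a deletion followed by an insertion. So one edit lowers $y$ by at most two, and every edit can be undone by one edit. ∎

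We say that step $t$ *issues a debit* if $y(t)>y(t-1)$. Informally, each debit obliges Elastic-LRU to give up a certain number of older pages. If too few are available, the rest of the obligation is carried forward. This prevents differences in the timing of debits from accumulating into differences in cost.

#### The process

A *word* is a string of distinct pages and debits. The *history word* is initially empty. Step $t$ deletes $p_t$ from it, appends a debit if one is issued, and appends $p_t$.

After step $t$, a suffix that starts with the page appended in step $r$ has $d(r,t)$ pages and $y(t)-y(r)$ debits. By Lemma 2, at the end of every step,
$$\#\text{pages}-\#\text{debits}\le k\quad\text{in every suffix of the history word.}\tag{1}$$

Give the $i$-th debit an integer *length* $g_i\ge1$ and the *value* $b_i=\min\{g_i,k\}$. The *balance* of a word is its number of pages minus the total length of its debits. A word is *valid* if no prefix has negative balance.

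Elastic-LRU maintains a valid word $w$ and a *carry* $Q$. Initially $w$ is empty and $Q=0$. Step $t$ consists of three operations.

1. **Delete.** If $p_t$ occurs in $w$, delete it. If $w$ becomes invalid, *cut* off its shortest prefix of negative balance. The request is a hit if $p_t$ occurred in $w$ and nothing was cut. Otherwise it is a fault.
2. **Settle.** Exactly one of the following cases applies.
   - If $Q>0$, add to $Q$ the value of this step's debit, if there is one. Subtract from $Q$ the number of pages in $w$, and empty $w$.
   - If $Q=0$ and the $i$-th debit is issued, let $s$ be the balance of $w$. Append the debit if this keeps $w$ valid. Otherwise an *overflow* occurs: set $Q=b_i-s$ and empty $w$.
   - If $Q=0$ and no debit is issued, do nothing.
3. **Append.** Append $p_t$ to $w$.

A prefix that is cut off ends in a debit and has balance exactly $-1$, so the remaining word is valid. The word $w$ is always a suffix of the history word, so (1) gives $s\le k$. Hence every appended debit has $g_i=b_i$, and an overflow sets $Q\ge0$. If $Q>0$ at the end of step $t$, then $w$ consists of $p_t$ alone. Thus $Q$ never becomes negative.

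Let $F(t)$ count the faults in the first $t$ steps, and let $Q(t)$ be the carry after step $t$. Put
$$W(t)=b_1+\dots+b_{y(t)},\qquad G(t)=W(t)-Q(t).$$

**Lemma 3 (Recurrence for Elastic-LRU).** *For $1\le r\le t$,*
$$G(t)=\min\{W(t),\,F(t)-1\},\tag{2}$$
$$F(t)\ge G(r)+d(r,t).\tag{3}$$
*If $t\ge2$, equality holds in (3) for some $r<t$.*

*Proof.* Delete lowers the balance by one on a hit and preserves it on a fault. Settle lowers it by $G(t)-G(t-1)$ in every case. Append raises it by one. So the balance after step $t$ is $F(t)-G(t)$. It is at least one, with equality if $Q(t)>0$. This proves (2).

For (3), consider the part of $w$ that precedes $p_r$ after step $r$. Its balance is $F(r)-G(r)-1$. What remains of this part is always a prefix of $w$. Its balance never increases, is nonnegative after each operation, and drops by one at each hit on one of its pages.

Exactly $d(r,t)-1$ pages other than $p_r$ are requested in steps $r+1,\dots,t$. The first request to each is either such a hit or a fault. Therefore
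$$F(t)-F(r)\ge d(r,t)-1-\bigl(F(r)-G(r)-1\bigr),$$
which is (3).

For equality, consider $w$ just after Delete in step $t\ge2$. Its balance is $F(t)-1-G(t-1)$. If $w$ is nonempty, it starts with a page, appended in some step $r<t$. If $w$ is empty, then $p_t=p_{t-1}$, and we put $r=t-1$.

In both cases $w$ has $d(r,t)-1$ pages. Settle did not empty the word in steps $r+1,\dots,t-1$, so its debits have total length $G(t-1)-G(r)$. Comparing the two expressions for the balance gives $F(t)=G(r)+d(r,t)$. ∎

#### Random lengths

Choose a *level* $\rho$ uniformly from $(0,1)$. Given $\rho$, let the lengths be independent and geometric, with $\Pr[g_i\ge j\mid\rho]=(1-\rho)^{j-1}$. Then
$$\mathbb E\,b_i=\sum_{j=1}^k\int_0^1(1-\rho)^{j-1}\,d\rho=H_k.$$
Let $f(\sigma)=\mathbb E F(n)$.

**Lemma 4 (Competitiveness and smoothness of Elastic-LRU).** *For every $\sigma$, $f(\sigma)\le H_k\cdot\mathrm{OPT}(\sigma)$. If $\Delta(\sigma,\sigma')=1$, then $f(\sigma')\le f(\sigma)+2H_k$.*

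*Proof.* The first claim is trivial for $n\le1$. Otherwise choose $r$ with equality in (3) at $t=n$. Since all values are at least one, Lemma 2 gives
$$F(n)\le W(r)+d(r,n)\le W(n)+\min\{k,d(1,n)\}.$$
As $\mathbb EW(n)=H_k\,y(n)$, the claim follows from part 2 of that lemma.

For the second claim, write $\sigma=\pi u\omega$ and $\sigma'=\pi u'\omega$ with $|u|,|u'|\le1$. Let $a=|\pi|$, and let primes refer to $\sigma'$. If $\omega$ is empty, then $f(\sigma')\le f(\pi)+1\le f(\sigma)+1$. So assume it is not.

Use the same level in both runs. Obtain the lengths for $\sigma'$ from those for $\sigma$ by inserting two fresh lengths after the first $y(a)$. Given $\rho$, the new lengths are again independent and geometric, so this is a coupling of the two runs. Let $b^*,b^{**}\ge1$ be the two inserted values, and let $B=b^*+b^{**}$.

The runs agree on $\pi$. For corresponding positions $t,t'$ in $\omega$, Lemma 2 gives $y'(t')\le y(t)+2$. As $y(t)\ge y(a)$, this implies
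$$W'(t')\le W(t)+B.$$
We show by induction along $\omega$ that $F'(t')\le F(t)+B$. By (2), this also gives $G'(t')\le G(t)+B$.

The case $t'=1$ is trivial. Otherwise $F'(t')=G'(r')+d'(r',t')$ for some $r'<t'$. We distinguish three cases.

- **$r'$ lies in $\omega$.** Let $r$ be the corresponding position. Then $d'(r',t')=d(r,t)$, and $G'(r')\le G(r)+B$ by induction.
- **$r'$ lies in $\pi$.** Then $G'(r')=G(r')$ and $d'(r',t')\le d(r',t)+1$.
- **$r'$ is the position of $u'$.** Suppose $a\ge1$. Then $W'(r')\le W(a)+b^*$ and $F'(r')\le F(a)+1$, so $G'(r')\le G(a)+b^*$ by (2). Also $d'(r',t')\le d(a,t)+1\le d(a,t)+b^{**}$. If $a=0$, then $G'(1)=G(1)=0$ and $d'(1,t')\le d(1,t)+1$.

In each case (3) yields $F'(t')\le F(t)+B$. Finally, $\mathbb EB=2H_k$. ∎

### 4.3 A Strongly Competitive and Smooth Algorithm: Smooth-Min

To respect the cache size, we move the randomness from the debits to the pages. Give every step $t$ an independent *priority* $U_t$, uniform in $(0,1)$. At level $\rho$, the page appended in step $t$ is a *token* if $U_t<\rho$.

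The *token process* at level $\rho$ performs Delete, Settle, and Append as above, with two changes.

First, the balance of a word is now its number of tokens minus its number of debits. Validity, cuts, and overflows refer to this balance.

Second, debits have no lengths, so the carry is updated with fresh randomness:

- A debit issued while $Q>0$ contributes $\min\{g,k\}$, where $g$ is a fresh geometric length with parameter $\rho$.
- At an overflow, we draw geometric lengths for the debits of $w$ and a length $g$ for the new debit. We condition them on $w$ being valid and the new debit overflowing, both in the sense of Section 4.2. The new carry is $\min\{g,k\}-s$, where $s$ is the balance of $w$ under these lengths.

The *state* of either process consists of its carry and its word, without lengths or priorities.

**Lemma 5 (Equivalence of lengths and tokens).** *Fix $\sigma$ and $\rho$. The sequence of states after all operations has the same distribution in Elastic-LRU and in the token process. In particular, each request has the same hit probability in both.*

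*Proof.* We begin with two identities for fixed words, under independent lengths or independent tokens. Both use a sequence of independent trials with success probability $\rho$. Let the lengths of the debits, from left to right, be the successive waiting times for a success.

For a word $w$, make its $i$-th page a token if trial $i$ succeeds. A prefix with $u$ pages and $m$ debits has nonnegative balance, in either sense, exactly when the first $u$ trials contain at least $m$ successes. Hence $w$ is valid with the same probability $P(w)$ in both senses.

Next, let $v$ have $u$ pages and $m$ debits and end in a debit. Let $v-p$ be $v$ with one of its pages $p$ deleted. Let $E(v,p)$ be the event that $v$ is valid and that the shortest prefix of $v-p$ with negative balance is $v-p$ itself.

This time assign trials $1,\dots,u-1$ to the pages of $v-p$, and trial $u$ to $p$. In either sense, $E(v,p)$ says that all proper prefixes of $v-p$ have nonnegative balance and that trial $u$ is the $m$-th success. So $E(v,p)$ has the same probability in both senses. On this event, $v$ has balance zero.

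We now use induction over the operations, with the following invariant. Given the states so far, the lengths or token indicators in the current word $w$ have their product distribution conditioned on the validity of $w$. Those of future symbols are independent of them and unconditioned.

- **Delete.** Nothing happens unless $p=p_t$ occurs in $w$. In that case there is no cut exactly when $v-p$ has nonnegative balance for every prefix $v$ containing $p$, that is, when $w-p$ is valid. This implies that $w$ is valid. So its conditional probability is $P(w-p)/P(w)$, and the invariant is preserved.

  If $w=vv'$, the event that $w$ is valid and $v-p$ is cut off is the intersection of two independent events: $E(v,p)$ and the validity of $v'$. Its conditional probability is $\Pr[E(v,p)]\,P(v')/P(w)$, and the invariant holds for $v'$.

- **Settle.** If $Q>0$, both processes update the carry in the same way and empty the word. If $Q=0$ and a debit $h$ is issued, both append it with probability $P(wh)/P(w)$, and the invariant is preserved. Otherwise both empty the word. The new carries then have the same distribution, by the invariant and the definition of the token process.

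- **Append.** Appending a page does not affect validity.

All transition probabilities agree. ∎

#### The algorithm

For every step $a$, Smooth-Min runs a copy $T_a$ of the token process at level $\rho=U_a$. The copy is created in step $a$ by replaying the requests so far. All copies share the priorities and use private randomness for their carries. Note that the page appended in step $a$ is not a token in $T_a$.

Smooth-Min serves request $t$ as follows. For each cached page $q\ne p_t$, last requested in step $a$, it performs step $t$ of $T_a$. It evicts $q$ if $q$ has left the word of $T_a$. It then loads $p_t$ if necessary.

**Lemma 6 (Cache size).** *After the evictions in step $t$, at most $k-1$ pages other than $p_t$ are cached.*

*Proof.* Scan the history word after step $t$ from left to right, maintaining a pool. Each page enters the pool. Each debit removes a page of least priority, unless the pool is empty.

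Consider the suffix after the last debit that found the pool empty, or the whole word if there is none. The final size of the pool is the number of pages minus the number of debits in this suffix. By (1), it is at most $k$. The final pool contains $p_t$, so it suffices to show that it contains every other cached page.

Suppose that a cached page $q$, last requested in step $a$, is removed from the pool by a debit $h$. The word of $T_a$ is a suffix of the history word and contains $q$. Let $v$ be its prefix ending in $h$.

Every token of $v$ has smaller priority than $q$. It was therefore removed from the pool by a debit that lies to its right and precedes $h$. These debits are distinct and lie in $v$. Thus $v$ has more debits than tokens, which contradicts validity. ∎

**Lemma 7 (Hit probabilities).** *For every $\sigma$, Smooth-Min incurs exactly $f(\sigma)$ faults in expectation.*

*Proof.* The first request to a page is a fault in both Smooth-Min and Elastic-LRU. Let $a<t$ be consecutive requests to a page $p$, and condition on $U_a=\rho$.

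Smooth-Min hits in step $t$ exactly when $p$ is still in the word of $T_a$. Deleting a page that is not a token never causes a cut, so this happens exactly when $T_a$ hits.

The copy $T_a$ is the token process at level $\rho$, conditioned on the page of step $a$ not being a token. Let $T^+$ be the same process with this page made a token and all other randomness shared. We claim that $T_a$ hits in step $t$ if and only if $T^+$ does.

Prefixes that end before $p$ have the same balance in both processes. Prefixes that contain $p$ have balance one higher in $T^+$. Hence the states agree as long as $T_a$ retains $p$. If it retains $p$ through step $t-1$, the common word is valid without $p$, and both processes hit.

Otherwise $T_a$ faults in step $t$. Consider the operation in which it loses $p$. Either $T^+$ loses $p$ too, or its word now has a prefix of balance zero that contains $p$.

Such a prefix persists as long as $T^+$ retains $p$. Indeed, a deletion without a cut cannot raise its balance or make it negative. A deletion with a cut that ends before $p$ leaves its balance unchanged. So in step $t$, either $p$ is absent from the word of $T^+$ or its deletion causes a cut. Thus $T^+$ faults too, which proves the claim.

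It follows that $T_a$ has the same hit probability in step $t$ as the unconditioned token process. By Lemma 5, this is the hit probability of Elastic-LRU at level $\rho$. Integrate over $\rho$ and sum over all requests. ∎

**Theorem 2 (Competitiveness and smoothness of Smooth-Min).** *For every $k$ and $\sigma$, Smooth-Min incurs at most $H_k\cdot\mathrm{OPT}(\sigma)$ faults in expectation. It is $(1,2\delta H_k)$-smooth. For every $\delta$, this is optimal among strongly competitive algorithms.*

*Proof.* By Lemma 6, Smooth-Min is a paging algorithm. The bounds follow from Lemmas 7, 4, and 1. Optimality is Theorem 1. ∎

## 5 Trading Competitiveness for Smoothness: Smoother-Min

The factor two in Lemma 4 arises because one request can lie in two intervals of a family. Making the intervals disjoint removes it. A debit may then have to evict the page just served, so room for loading that page must be found separately. We make this room by clearing a random cache slot.

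**Theorem 3 (Competitiveness and smoothness of Smoother-Min).** *For every $k$ there is a paging algorithm that incurs at most $(H_k+1)\cdot\mathrm{OPT}(\sigma)$ faults in expectation on every $\sigma$ and is $(1,\delta(H_k+1))$-smooth.*

*Proof.* We change the construction in three ways.

- We define $y$ by families of disjoint intervals, so that $t_j<r_{j+1}$.
- Each step performs Delete, Append, Settle, in this order. In the history word, too, the debit of step $t$ follows $p_t$.
- Each debit is independently *heavy* with probability $1/k$. A heavy debit has infinite length. The others have geometric lengths as before. Values are $b_i=\min\{g_i,k+1\}$.

Since $H_{k+1}\ge1+\frac{k}{k+1}$,
$$\mathbb E\,b_i=\frac{k+1}{k}+\Bigl(1-\frac1k\Bigr)H_{k+1}=H_k+1+\frac1k\Bigl(1+\frac k{k+1}-H_{k+1}\Bigr)\le H_k+1.$$

*The recurrence.* The new $y$ is at most the old one, so part 2 of Lemma 2 still holds. Its increments are still $0$ or $1$. One edit now changes it by at most one. Adding the interval $[r+1,t]$ to a family shows that $y(t)-y(r)\ge d(r+1,t)-k$ for $0\le r\le t$.

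Hence (1) still holds, and the balance before Settle is at most $k+1$. If the carry is positive before Settle, the word consists of $p_t$ alone. As before, the carry stays nonnegative and appended debits have $g_i=b_i$.

The balance after step $t$ is still $F(t)-G(t)$. It is now at least zero, with equality if $Q(t)>0$. With $F(0)=G(0)=0$, we obtain
$$G(t)=\min\{W(t),F(t)\},\qquad F(t)=\max_{0\le r<t}\bigl(G(r)+d(r+1,t)\bigr).\tag{4}$$
For "$\ge$" in the second formula, apply the counting argument of Lemma 3 to the whole word after step $r$. For equality, let the first page of the word before Settle in step $t$ come from step $r+1$. This word has balance $F(t)-G(t-1)$. It contains $d(r+1,t)$ pages and debits of total length $G(t-1)-G(r)$.

*Competitiveness and smoothness.* From (4) we again get $F(n)\le W(n)+\min\{k,d(1,n)\}$. So $\mathbb EF(n)\le(H_k+1)\,\mathrm{OPT}(\sigma)$.

In the coupling of Lemma 4, insert only one fresh length, with value $b^*$. Then $W'(t')\le W(t)+b^*$ along $\omega$. We prove $F'(t')\le F(t)+b^*$ by the same induction. Let $r'$ attain the maximum in (4) for $\sigma'$.

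- If $r'$ lies in $\omega$, use the induction hypothesis.
- If $r'\le a$, then $G'(r')=G(r')$ and $d'(r'+1,t')\le d(r'+1,t)+1$.
- If $r'$ is the position of $u'$, then $G'(r')\le G(a)+b^*$ and $d'(r'+1,t')\le d(a+1,t)$.

So one edit adds at most $\mathbb E\,b^*\le H_k+1$ faults in expectation.

*The algorithm.* The token process now truncates values at $k+1$, and a heavy debit always empties its word. If $Q>0$, a heavy debit contributes $k+1$. If $Q=0$, the new carry is $k+1-s$, where $s$ is drawn using lengths conditioned only on the validity of $w$. Heavy debits never remain in a word, so the proof of Lemma 5 applies for each fixed choice of the heavy debits.

When step $t$ issues a debit, Smoother-Min picks one of the $k$ cache slots uniformly at random. For each cached page $q\ne p_t$, last requested in step $a$, the debit is heavy in $T_a$ exactly when $q$ occupies that slot. In all other situations, including the replay of the past, a copy decides heaviness by a private coin.

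In every step, the algorithm first advances the copies of the cached pages other than $p_t$ and evicts as before. It then serves $p_t$. Finally, it evicts $p_t$ if this page is not in the word of $T_t$.

The pool argument of Lemma 6 shows that at most $k$ pages are cached at the end of each step. There is also room to load $p_t$. If no debit is issued, $p_t$ is in the final pool, so at most $k-1$ other pages remain. If a debit is issued and $p_t$ is not cached, the chosen slot is empty after the evictions.

Whatever the priorities and the earlier random choices, each debit is heavy in $T_a$ with probability $1/k$. So each copy, taken alone, has the required distribution. The proof of Lemma 7 applies with the heavy debits shared between $T_a$ and $T^+$, since a heavy debit empties both words. Smoother-Min therefore incurs exactly $\mathbb EF(n)$ faults in expectation. ∎

For $k\ge2$, any increase of the ratio above $H_k$ is enough to beat the bound of Theorem 1.

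**Corollary 1.** *For every $\theta\in[0,1]$, there is an $(H_k+\theta)$-competitive algorithm that is $\bigl(1,\delta(2H_k-\theta(H_k-1))\bigr)$-smooth.*

*Proof.* Run Smoother-Min with probability $\theta$ and Smooth-Min otherwise. ∎

## 6 Discussion

The best smoothness of a strongly competitive randomized paging algorithm is $(1,2\delta H_k)$. Its additive term is exactly $H_k$ times that of OPT, which is $(1,2\delta)$-smooth [8]. For deterministic algorithms, LRU optimizes ratio and smoothness together. Theorems 1 and 3 show that, for $k\ge2$, no randomized competitive algorithm does so.

Three questions remain open. We do not know whether a demand-paging algorithm can attain Theorem 2: postponing the evictions of Smooth-Min preserves its ratio, but need not preserve its smoothness. Our algorithms store and replay the request history, and we have no bounded-memory implementation. Finally, we have not determined the best smoothness for ratios above $H_k$, and we do not claim that Theorem 3 is optimal.
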